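\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sM}{\mathsf{M}}
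\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{\sc Global well-posedness of a nonlinearly coupled stochastic fluid-structure interaction problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the two-dimensional Navier--Stokes equations in a channel whose upper wall is a clamped elastic beam without damping. The coupling takes place along the moving wall, so the fluid domain is random and is one of the unknowns. The flow is driven by inlet and outlet pressures and by additive or multiplicative noise, white in time, acting on the fluid and on the wall. For arbitrary data of finite energy we prove that there is a unique weak solution in the probabilistically strong sense, that it exists for all time, and that almost surely the wall never touches the bottom of the channel. For this model only martingale solutions up to a positive stopping time were available. Uniqueness is obtained by comparing two solutions in a norm of negative order in time. Contact is excluded by extending a recent deterministic distance estimate of Liu to stochastic solutions of finite energy.
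\end{abstract}

\section{Introduction}

This paper concerns the well-posedness of stochastic fluid-structure interaction (FSI) when the interface moves. Kuan and \v{C}ani\'c \cite{KC} constructed a unique weak solution, in the probabilistically strong sense and on every time interval, for a linear benchmark problem. There the Stokes equations in a rectangle are coupled along a \emph{fixed} interface to a membrane forced by one Brownian motion. Tawri and \v{C}ani\'c \cite{TC} introduced the nonlinear counterpart of this problem, with the Navier--Stokes equations, a wall with tension and bending stiffness, coupling along the \emph{moving} interface, and multiplicative noise. They obtained martingale solutions up to an almost surely positive stopping time.

We prove that the full conclusion of \cite{KC} holds for the nonlinear problem. The solution lives on the given probability space, it is unique, and it is global in time (Theorem~\ref{main}). The data need only have finite energy, and the noise need only be Hilbert--Schmidt in $L^2$. We assume no smallness and no structural damping. We do need a positive bending stiffness, however small; see Remark~\ref{membrane}.

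The proof has three parts.

{\bf Part 1. Approximation.} In terms of the stream function on a fixed rectangle, all kinematic constraints are linear and independent of the wall position. We can therefore use a Galerkin scheme with a deterministic basis. A repulsive potential temporarily keeps the wall away from the bottom.

{\bf Part 2. Pathwise uniqueness.} This is the main new step. Two solutions occupy different domains, so the equation for their difference contains the acceleration of one of them, multiplied by the difference of the geometries. An estimate at the energy level would require half a time derivative of the fluid velocity in $L^2$, and Brownian forcing does not provide it. We give up $1/16$ of a time derivative instead. We freeze the geometry, estimate the resulting linear problem in the weaker norm, and treat everything else as a perturbation. The Gy\"ongy--Krylov lemma then gives convergence of the approximations on the original probability space.

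{\bf Part 3. Absence of contact.} We test the equations with a flow whose flux is a regularized slope of the wall. This bounds the integral of the reciprocal height along almost every path, and it allows us to remove the repulsive potential.

\section{Literature review}

Deterministic weak solutions for a fluid bounded by a plate or a shell were constructed, up to a possible contact, in \cite{CDEG,G,MC}. Our geometry and boundary conditions are those of \cite{MC}. Additional fractional regularity of the displacement was found in \cite{MS}, and our Lemma~\ref{hidden} is of that type. Weak-strong uniqueness for plates was proved in \cite{SSr}, and strong solutions for an undamped beam, up to contact, were obtained in \cite{SSu}. For a closely related damped model, uniqueness of weak solutions with finite-energy data is described in \cite{BM} as unknown. To the best of our knowledge, the uniqueness part of Theorem~\ref{main} is new even without noise.

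Grandmont and Hillairet \cite{GH} proved that a damped beam does not touch the bottom of a periodic channel, by testing with a stream function proportional to the slope of the beam. Liu \cite{Liu} recently removed the damping, for deterministic strong solutions with data in $H^1\times H^3\times H^1$. His key idea is an elliptic regularization of the slope at the length scale $h^{2/3}$, where $h$ is the height. Section~\ref{sec:contact} uses the test function of \cite{GH} with the regularization of \cite{Liu}. Our contribution there is to carry out the argument for finite-energy solutions, with noise, clamped ends and pressure data. With Navier slip on the moving wall, contact can occur \cite{TW}.

On the stochastic side, martingale solutions on moving domains have been constructed in \cite{TC}, and in \cite{T,KT,BMM} for slip coupling, compressible fluids and transport noise. Estimates on time derivatives of order below $1/2$, as in our Lemma~\ref{timereg}, already appear in \cite{TC}. Brandt, Hieber and Roy \cite{BHR} proved global strong pathwise well-posedness for the Navier--Stokes equations coupled to a damped plate along a fixed interface. Breit and Mensah \cite{BM} treated a moving viscoelastic shell in general geometry. They showed that a suitably chosen strong transport noise prevents self-intersection up to a given time, with any prescribed probability less than one. We know of no earlier pathwise uniqueness theorem, or almost sure global existence theorem, for a randomly forced elastic wall that bounds a moving fluid domain.

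\section{Description of the model}

Fix $L,R,\mu,\alpha>0$ and let $I=(0,L)$. The wall has vertical displacement $\eta(t,x)$, height $h=R+\eta$ and velocity $v=\partial_t\eta$. Primes denote $x$-derivatives. The fluid occupies
\[
\cO_h=\{(x,y):x\in I,\ 0<y<h(x)\},
\]
and has velocity $\bu=(u_1,u_2)$ and stress $\mathbb S=-p\,\mathrm{Id}+\mu(\nabla\bu+\nabla\bu^T)$. The equations are
\begin{equation}\label{model}
\begin{aligned}
d\bu+(\bu\cdot\nabla\bu-\nabla\cdot\mathbb S)\,dt&=G_f\,dW,\qquad \nabla\cdot\bu=0&&\text{in }\cO_h,\\
dv+(\alpha\eta''''-\eta'')\,dt&=-\be_2\cdot\mathbb S(x,h)(-\eta',1)^T\,dt+G_s\,dW&&\text{in }I,\\
\bu(x,h)&=v\be_2&&\text{in }I.
\end{aligned}
\end{equation}
The boundary conditions are
\begin{equation}\label{bc}
\begin{gathered}
\eta=\eta'=0,\qquad u_2=0,\qquad p+\tfrac12|\bu|^2=P_{in/out}(t)\qquad\text{at }x=0,L,\\
u_2=\partial_yu_1=0\qquad\text{at }y=0,
\end{gathered}
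\end{equation}
and the initial data $(\bu_0,\eta_0,v_0)$ are deterministic. We put $h_0=R+\eta_0$.

The process $W$ is a cylindrical Wiener process on a separable Hilbert space $\mathfrak U$, over a filtered probability space $(\Omega,\mathcal F,\{\mathcal F_t\},\PP)$ satisfying the usual conditions. Let $\cO=I\times(0,1)$, with coordinates $(x,z)$, and let $\LL=L^2(\cO)^2\times L^2(I)$. The map $\iota_h\bu(x,z)=\sqrt h\,\bu(x,hz)$ is an isometry of $L^2(\cO_h)^2$ onto $L^2(\cO)^2$. The noise coefficients are given by $(\iota_hG_f,G_s)=G(\eta,(\iota_h\bu,v))$, where
\begin{equation}\label{G}
\begin{gathered}
G:H_0^2(I)\times\LL\to L_2(\mathfrak U,\LL)\ \text{ is Lipschitz on bounded sets},\\
\|G(\eta,X)\|_{L_2}\le C(1+\|\eta\|_{H^2}+\|X\|_{\LL}),
\end{gathered}
\end{equation}
and $L_2$ denotes the Hilbert--Schmidt operators. With $\mathfrak U=\R$, the choice $G=(0,1)$ is the forcing of \cite{KC}, and $G(\eta,X)=X$ is linear multiplicative noise.

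\section{Definition of a weak solution and main result}

\subsection{Function spaces}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for $L^2$ norms and inner products. Let $K$ be the self-adjoint operator on $L^2(I)$ associated with the form
\[
\kappa(\eta,b)=\int_I(\alpha\eta''b''+\eta'b')\,dx\qquad\text{on }H_0^2(I).
\]
Let $P_n$ be the projection onto its first $n$ eigenfunctions $e_1,\dots,e_n$. Put $\Lambda=K^{1/4}$, and let $Y^\theta$ be the Hilbert scale with norms $\|\Lambda^\theta b\|$. Then $Y^2=H_0^2$, and $Y^1=H_0^1$ by interpolation \cite[Chapter~1]{LM}. Hence, for $|\theta|\le1$, the norm of $b=\sum b_k\sin(\pi kx/L)$ in $Y^\theta$ is equivalent to $(\sum k^{2\theta}b_k^2)^{1/2}$.

Define $B\Psi=-\partial_x\Psi(\cdot,1)$ and
\begin{align*}
\cV&=\{\Psi\in H^2(\cO):\ \Psi|_{z=0}=0,\ \ \partial_z\Psi|_{z=1}=0,\ \ \partial_x\Psi|_{x=0,L}=0\},\\
\cQ&=\{\Phi\in\cV:\ B\Phi\in Y^2\},
\end{align*}
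where $\cQ$ has the graph norm. Put $\cI\Phi=(\nabla\Phi,B\Phi)\in\LL$, and let $\cH$ be the completion of $\cV$ in the norm $\|\cI\Phi\|_\LL$.

Reflection across $x=0,L$ (even for $\Psi$, odd for $\partial_x\Psi$) and the trace theorem give
\begin{equation}\label{trace}
\|B\Psi\|_{Y^{1/2}}\lesssim\|\Psi\|_\cV,\qquad\|B\Psi\|_{Y^{-1/2}}\lesssim\|\Psi\|_{H^1},\qquad\|B\Psi\|_{L^4}\lesssim\|\Psi\|_{H^{7/4}}.
\end{equation}
Fix a smooth $\vartheta$, equal to $1$ near $0$ and to $0$ on $[1,\infty)$, and set
\[
\cR b=\sum_{k\ge1}b_k\frac{L}{\pi k}\cos\Big(\frac{\pi kx}{L}\Big)\vartheta(k(1-z)).
\]
By Parseval's identity in $x$,
\begin{equation}\label{lift}
B\cR b=b,\qquad\|\cR b\|_\cV\lesssim\|b\|_{Y^{1/2}},\qquad\|\cR b\|_{H^1}\lesssim\|b\|_{Y^{-1/2}}.
\end{equation}
The approximations $\Phi-\cR(1-P_n)B\Phi$ show that $\cQ$ is dense in $\cV$. The inequalities of Ladyzhenskaya and Agmon, and the Sobolev embeddings, give on $\cO$
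\begin{equation}\label{Z}
\|f\|_Z:=\|f\|_{L^4}+\|f\|_{L^\infty_xL^2_z}+\|f\|_{L^2_xL^\infty_z}\lesssim\min\big\{\|f\|^{1/2}\|f\|_{H^1}^{1/2},\ \|f\|_{H^{3/4}}\big\}.
\end{equation}
In particular,
\[
\|\nabla\Psi\|_Z+\|B\Psi\|_{L^4}\lesssim[\Psi]:=\|\Psi\|_\cH^{1/2}\|\Psi\|_\cV^{1/2}.
\]

\subsection{The weak formulation}

Let $h=R+\eta>0$ with $\eta\in H_0^2$. To $\Psi\in\cV$ we associate
\[
\psi(x,y)=\Psi(x,y/h(x)),\qquad\bu=(\partial_y\psi,-\partial_x\psi),\qquad v=B\Psi,\qquad q=\Psi(\cdot,1).
\]
Thus $q=\int_0^hu_1\,dy$ is the flux, and $v=-q'$. In the same way $\Phi\in\cV$ gives $\phi$ and $\bphi$. In the coordinates $(x,z)$,
\begin{equation}\label{pull}
\bu=\mathsf A_0\nabla\Psi,\qquad\nabla_{x,y}\bu=\mathsf A_1\nabla^2\Psi+(\mathsf A_2+h''\mathsf A_3)\nabla\Psi,
\end{equation}
where the $\mathsf A_i$ are smooth functions of $(z,h,h')$. The inverse relations have the same form, and $\|h''\nabla\Psi\|\le\|h''\|\,\|\nabla\Psi\|_Z$. Therefore $\Psi\mapsto\bu$ is an isomorphism of $\cV$ onto the space of divergence-free fields in $H^1(\cO_h)^2$ with $u_1=0$ on the wall and $u_2=0$ on the rest of the boundary. Moreover $\bu(x,h)=v\be_2$.

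Write $\curl\bu=\partial_xu_2-\partial_yu_1$, $\bu^\perp=(-u_2,u_1)$ and $\bxi=(yv/h)\be_2$. Define
\begin{gather*}
m_f(h;\Psi,\Phi)=\int_{\cO_h}\bu\cdot\bphi,\qquad m=m_f+(B\Psi,B\Phi),\qquad a(h;\Psi,\Phi)=\mu\int_{\cO_h}\nabla\bu:\nabla\bphi,\\
c(h;\Psi,\Phi)=\int_{\cO_h}\curl\bu\,(\bu-\bxi)^\perp\cdot\bphi-\frac12\int_Iv^2B\Phi.
\end{gather*}
Then $m_f=(\mathbb A(h)\nabla\Psi,\nabla\Phi)$, with $\mathbb A$ a smooth function of $(z,h,h')$. Also $\cJ_h\Phi:=(\iota_h\bphi,B\Phi)=\mathsf T_h\cI\Phi$, where the operator $\mathsf T_h$ on $\LL$ is locally Lipschitz in $h\in W^{1,\infty}$.

\begin{lemma}\label{forms}
With constants depending only on a bound for $\|\eta\|_{H^2}+\|1/h\|_\infty$,
\begin{gather}
m_f(h;\Psi,\Psi)\simeq\|\Psi\|_{H^1}^2,\qquad a(h;\Psi,\Psi)\simeq\|\Psi\|_\cV^2,\label{coercive}\\
|c(h;\Psi,\Phi)|\lesssim\|\Psi\|_\cH^{1/2}\|\Psi\|_\cV^{3/2}\|\Phi\|_{H^1}^{1/2}\|\Phi\|_\cV^{1/2}.\label{cbound}
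\end{gather}
Furthermore $\int_{\cO_h}\nabla\bu:\nabla\bphi^T=0$, and
\begin{equation}\label{cdiv}
c(h;\Psi,\Phi)=-\int_{\cO_h}\bu\otimes\bu:\nabla\bphi+\frac12\Big[\int_0^Ru_1^2\varphi_1\,dy\Big]_{x=0}^{x=L}-\int_{\cO_h}\curl\bu\ \bxi^\perp\cdot\bphi.
\end{equation}
If $\Psi\in\cQ$ and $\Phi$ are held fixed while $h$ moves with $\partial_th=v$, then
\begin{equation}\label{move}
\int_{\cO_h}\bu\cdot\partial_t\bphi=\int_{\cO_h}\curl\bu\ \bxi^\perp\cdot\bphi,\qquad\partial_tm(h;\Psi,\Psi)=-2c(h;\Psi,\Psi).
\end{equation}
\end{lemma}

\begin{proof}
The equivalences follow from \eqref{pull} and Poincar\'e's inequality. H\"older's inequality, \eqref{trace} and \eqref{Z} give \eqref{cbound}.

Since both fields are divergence free, $\nabla\bu:\nabla\bphi^T$ is the sum of the Jacobian determinants of $(u_2,\varphi_1)$ and $(\varphi_2,u_1)$. In each pair, the first function vanishes on the bottom and the sides and the second vanishes on the wall. So both Jacobians have integral zero.

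To get \eqref{cdiv}, insert $\curl\bu\,\bu^\perp=\bu\cdot\nabla\bu-\nabla|\bu|^2/2$ and integrate by parts. The wall contributes $\frac12\int_Iv^2B\Phi$.

Finally, $\partial_t\phi=-(yv/h)\varphi_1=\bxi^\perp\cdot\bphi$ vanishes on the wall and on the bottom, and $\partial_x\psi$ vanishes on the sides. Hence $\int\nabla\psi\cdot\nabla\partial_t\phi=\int\curl\bu\,\partial_t\phi$, which is the first identity in \eqref{move}. The second follows from the first and Reynolds' formula, whose boundary term is $\int_Iv^3$.
\end{proof}

Test \eqref{model}--\eqref{bc} with $(\bphi,B\Phi)$, where $\Phi\in\cQ$ is fixed. By Reynolds' formula and Lemma~\ref{forms}, the momentum $\langle\Pi,\Phi\rangle=m(h;\Psi,\Phi)$ formally satisfies
\begin{equation}\label{weak}
\langle\Pi(t),\Phi\rangle=\langle\Pi_0,\Phi\rangle+\int_0^t\big(\langle F,\Phi\rangle-\kappa(\eta,B\Phi)\big)\,dt'+(\cN(t),\cI\Phi)_\LL,
\end{equation}
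where
\begin{gather*}
\langle\Pi_0,\Phi\rangle=\big((\iota_{h_0}\bu_0,v_0),\cJ_{h_0}\Phi\big)_\LL,\qquad\cN(t)=\int_0^t\mathsf T_h^*\,G(\eta,\cJ_h\Psi)\,dW,\\
\langle F,\Phi\rangle=-a(h;\Psi,\Phi)-c(h;\Psi,\Phi)+P_{in}\Phi(0,1)-P_{out}\Phi(L,1).
\end{gather*}
As in \cite{KC}, the initial velocities enter only through $\Pi_0$, so no compatibility condition is needed.

\begin{definition}\label{def}
Let $\tau$ be a bounded stopping time. A \emph{weak solution in the probabilistically strong sense on $[0,\tau]$}, or simply a \emph{solution}, is a progressively measurable pair $(\Psi,\eta)$ such that, almost surely:
\begin{itemize}
\item $\Psi\in L^\infty(0,\tau;\cH)\cap L^2(0,\tau;\cV)$ and $\eta\in L^\infty(0,\tau;H_0^2)$;
\item $\eta(t)=\eta_0+\int_0^tB\Psi\,dt'$, and $h>0$ on $[0,\tau]\times\bar I$;
\item \eqref{weak} holds for all $\Phi\in\cQ$ and almost every $t\le\tau$.
\end{itemize}
A solution is \emph{global} if it is a solution on $[0,T]$ for every $T>0$.
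\end{definition}

Interpolation between $L^2$ and $H^2$ shows that, pathwise,
\begin{equation}\label{holder}
\|h(t+r)-h(t)\|_{H^1}\lesssim r^{1/2},\qquad\|h(t+r)-h(t)\|_{W^{1,\infty}}\lesssim r^{1/4}.
\end{equation}
We use \eqref{weak} to define $\Pi(t)$ for every $t$. It is a continuous $\cQ'$-valued semimartingale whose paths are bounded in $\cH'$.

If $\Phi$ is adapted, $\Phi(0)\in\cQ$, and its paths lie in $L^\infty(0,\tau;\cQ)\cap W^{1,\infty}(0,\tau;\cH)$, then
\begin{equation}\label{product}
d\langle\Pi,\Phi\rangle=\big(m(h;\Psi,\partial_t\Phi)+\langle F,\Phi\rangle-\kappa(\eta,B\Phi)\big)\,dt+(G\,dW,\cJ_h\Phi)_\LL.
\end{equation}
Indeed, put $\Phi(t)=\Phi(0)$ for $t<0$ and apply It\^o's product rule to the averages $n\int_{t-1/n}^t\Phi$. These are adapted and Lipschitz in $\cQ$. They converge to $\Phi$ in $L^4(\cQ)$ and in $H^1(\cH)$, while $F\in L^{4/3}(\cV')$ by \eqref{cbound}.

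\subsection{The main result}

The energy and the dissipation rate are
\[
E=\tfrac12\|\bu\|_{L^2(\cO_h)}^2+\tfrac12\|v\|^2+\tfrac12\kappa(\eta,\eta),\qquad D=\|\nabla\bu\|_{L^2(\cO_h)}^2.
\]

\begin{theorem}[\bf Main result]\label{main}
Let $\eta_0\in H_0^2(I)$ with $R+\eta_0>0$, and let $\bu_0\in L^2(\cO_{h_0})^2$ and $v_0\in L^2(I)$. Let $P_{in/out}\in L^2_{loc}([0,\infty))$, and assume \eqref{G}. On any stochastic basis the following hold.
\begin{enumerate}
\item Problem \eqref{model}--\eqref{bc} has a global weak solution in the probabilistically strong sense. In particular, almost surely, $\min_{[0,T]\times\bar I}(R+\eta)>0$ for every $T$.
\item Every solution on a stochastic interval $[0,\tau]$ with the same data coincides with it on that interval, almost surely.
\item For all $T>0$ and $k\ge1$,
\[
\EE\Big(\esssup_{t\le T}E(t)+\int_0^TD\,dt\Big)^k<\infty.
\]
\end{enumerate}
\end{theorem}

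The solutions in statement 2 are not assumed to satisfy an energy inequality or any moment bound.

\begin{remark}\label{membrane}
We do not treat the moving-boundary problem with $\alpha=0$, for which the energy does not even make the interface Lipschitz. Theorem~\ref{main} removes both linearizations made in \cite{KC} and generalizes the noise, but it concerns the wall of \cite{MC,TC} rather than a pure membrane.
\end{remark}

\section{Approximate solutions and the energy estimate}

For $0<\eps<\min h_0$ let $j_\eps(r)=(\eps-r)_+^3/r$, and let $j_0=0$. The \emph{$\eps$-problem} is obtained by adding $-(j_\eps'(h),B\Phi)$ to $\langle F,\Phi\rangle$. It agrees with the original problem as long as $h\ge\eps$. The following two inequalities are also used in \cite{Liu}.

\begin{lemma}\label{geometry}
If $\eta\in H_0^2$, $\|\eta\|_{H^2}\le M$ and $h>0$, then
\[
|h'|\le C_Mh^{1/3},\qquad(\min h)^{-1/3}\le C_M\int_I\frac{dx}h.
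\]
\end{lemma}

\begin{proof}
Extend $h$ by $R$ to the real line. Taylor's formula gives $0<h(x+r)\le h(x)+rh'(x)+M|r|^{3/2}$. Choosing $|r|=h(x)^{2/3}$, with $rh'(x)\le0$, proves the first bound. At a minimum point $h'=0$. Hence $h\lesssim\min h$ on a subinterval of $I$ of length comparable to $(\min h)^{2/3}$, which proves the second.
\end{proof}

Let $\Phi_1,\Phi_2,\dots$ be dense in $\cV\cap\ker B$, and set
\[
\cQ_n=\operatorname{span}\{\cR e_1,\dots,\cR e_n,\Phi_1,\dots,\Phi_n\}.
\]
Then $B\cQ_n=P_nL^2$. The decomposition $\Phi=\cR B\Phi+(\Phi-\cR B\Phi)$ shows that $\bigcup_n\cQ_n$ is dense in $\cQ$.

The approximate solution $(\Psi_n,\eta_n)$ takes values in $\cQ_n\times P_nL^2$, has $\eta_n(0)=P_n\eta_0$, and solves the $\eps$-problem for test functions in $\cQ_n$. We take $n$ so large that $R+P_n\eta_0>\eps$.

\begin{proposition}\label{energy}
For $\eps>0$ the approximate solutions exist for all time, and
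\begin{equation}\label{moments}
\EE\Big(\sup_{t\le T}\Big(E_n+\int_Ij_\eps(h_n)\,dx\Big)+\int_0^TD_n\,dt\Big)^k\le C_{k,T},
\end{equation}
with $C_{k,T}$ independent of $n$ and $\eps$.
\end{proposition}

\begin{proof}
We drop the index $n$. In the variables $(\Pi|_{\cQ_n},\eta)$ the problem is a stochastic differential equation with locally Lipschitz coefficients on the open set $\{h>0\}$.

The kinetic energy is $\frac12\langle\Pi,m(h)^{-1}\Pi\rangle$. When It\^o's formula is applied to it, the derivative of $m(h)$ cancels the term $c(h;\Psi,\Psi)$ by \eqref{move}. The It\^o correction is half the squared Hilbert--Schmidt norm of the orthogonal projection of $G$ onto $\cJ_h\cQ_n$. Thus
\[
d\Big(E+\int_Ij_\eps(h)\Big)+\mu D\,dt\le\Big(P_{in}q(0)-P_{out}q(L)+\tfrac12\|G\|_{L_2}^2\Big)dt+(G\,dW,\cJ_h\Psi)_\LL.
\]
We have $\int_Iq=\int_{\cO_h}u_1$, $q'=-v$ and $|\cO_h|\lesssim1+E^{1/2}$. Hence $\|q\|_\infty\lesssim1+E$, with a constant independent of $\min h$. Also $\|G\|_{L_2}^2+\|\cJ_h\Psi\|^2\lesssim1+E$, and the initial energies are bounded.

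The Burkholder--Davis--Gundy and Gr\"onwall inequalities give \eqref{moments} up to the exit time from any compact subset of $\{h>0\}$. By Lemma~\ref{geometry}, a bound on $E+\int j_\eps(h)$ bounds $1/h$, with a constant depending on $\eps$. So there is no explosion.
\end{proof}

\section{Additional regularity}

In this section $(\Psi,\eta)$ is either a solution of the $\eps$-problem on $[0,\tau]$, with $\eps\ge0$ and $\tau\le T$, or an approximate solution. Fix $\gamma=15/32$, and define
\[
\sM(t)=\esssup_{(0,t)}\big(\|\Psi\|_\cH+\|\eta\|_{H^2}+\|1/h\|_\infty\big)+\|\Psi\|_{L^2(0,t;\cV)}+\|\cN\|_{C^\gamma([0,t];\LL)}+\|\eta\|_{L^2(0,t;Y^{5/2})}.
\]
This process is adapted, nondecreasing and left continuous. We keep it constant after time $\tau$.

\begin{lemma}\label{hidden}
Almost surely $\sM(\tau)<\infty$. For fixed $\eps>0$, the variables $\sM_n(T)$ of the approximate solutions are bounded in probability.
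\end{lemma}

\begin{proof}
The first two terms are controlled by Definition~\ref{def}, or by \eqref{coercive}, \eqref{moments} and Lemma~\ref{geometry}. They bound the integrand of $\cN$. Since $\gamma<1/2$, the third term is then controlled by stopping and Kolmogorov's criterion.

For the last term, use \eqref{product} with $\Phi=\cR\Lambda P_k\eta$, taking $k=n$ for an approximate solution. Then $\kappa(\eta,B\Phi)=\|P_k\eta\|_{Y^{5/2}}^2$. By \eqref{trace} and \eqref{lift},
\[
\|\Phi\|_\cV\lesssim\|\eta\|_{Y^2},\qquad|m(h;\Psi,\partial_t\Phi)|\lesssim\|\Psi\|_{H^1}\|v\|_{Y^{1/2}}+\|v\|_{Y^{1/2}}^2\lesssim\|\Psi\|_\cV^2.
\]
So all the other deterministic terms in the integrated form of \eqref{product}, and the quadratic variation of the martingale, are controlled by the first two terms of $\sM$, uniformly in $k$ and $n$. Hence $\int\|P_k\eta\|_{Y^{5/2}}^2\,dt$ is bounded in probability. For a solution, let $k\to\infty$ and use monotone convergence.
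\end{proof}

We write $\Delta_rf=f(\cdot+r)-f$, always with $0<r<1$.

\begin{lemma}\label{timereg}
Suppose that $\sM(t_1)\le M$ on a given path. Restrict $\Psi$, $v$ and $h''$ to a subinterval of $(0,t_1)$ and extend them by zero. Then
\[
\|\Delta_r\Psi\|_{L^2(\R;H^1)}\le Cr^\gamma,\qquad\|\Delta_rv\|_{L^4(\R;L^2)}+\|\Delta_rh''\|_{L^4(\R;L^2)}\le Cr^{\gamma/4},
\]
where $C$ depends only on $M$, $T$, $\eps$ and the data.
\end{lemma}

\begin{proof}
By the $L^\infty$ bounds, it suffices to consider those $t$ for which $t$ and $t+r$ both lie in the subinterval. Let $Q=A(A+\Lambda)^{-1}$, with a large constant $A$, and put
\[
\Phi=\Delta_r\Psi-\cR(1-Q)\Delta_rv,\qquad N^2=\|\Delta_r\Psi\|_{H^1}^2+(Q\Delta_rv,\Delta_rv).
\]
Then $B\Phi=Q\Delta_rv$ and $\|\Phi\|_\cV+\|B\Phi\|_{Y^{3/2}}\le C_A\|\Delta_r\Psi\|_\cV$. Since $\eta\in L^2Y^{5/2}$, the identity \eqref{weak} extends by density to such test functions. In the approximate case, $\Phi\in\cQ_n$.

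The inequality $(1-Q)^2\Lambda^{-1}\le Q/A$ and \eqref{lift} give $\|\cR(1-Q)\Delta_rv\|_{H^1}^2\lesssim N^2/A$. We may therefore fix $A$ so that
\[
m(h(t);\Delta_r\Psi,\Phi)\gtrsim N^2,\qquad\|\cI\Phi\|\lesssim N.
\]
By \eqref{Z} and \eqref{holder}, $\langle\Delta_r\Pi,\Phi\rangle$ differs from $m(h(t);\Delta_r\Psi,\Phi)$ by at most $Cr^{1/2}\|\Psi(t+r)\|_\cV N$.

Now compute $\langle\Delta_r\Pi,\Phi\rangle$ from \eqref{weak}, integrate in $t$, and let $\bar N=\|N\|_{L^2_t}$. The viscous, elastic, pressure and potential terms contribute $O(r)$. The noise contributes $O(r^\gamma\bar N)$. By \eqref{cbound} and Young's convolution inequality, the term $c$ contributes at most
\[
C\big\|1_{[-r,0]}*\|\Psi\|_\cV^{3/2}\big\|_{L^2_t}\,\bar N^{1/2}\lesssim r^{3/4}\bar N^{1/2}.
\]
Thus $\bar N^2\lesssim r+r^\gamma\bar N+r^{3/4}\bar N^{1/2}$, and so $\bar N\lesssim r^\gamma$.

Interpolation in \eqref{trace} gives $\|\Delta_rv\|_{L^2L^2}\lesssim r^{\gamma/2}$. Interpolating $\|\Delta_r\eta\|_{L^2Y^{1/2}}\lesssim r$ with the bound in $L^2Y^{5/2}$ gives $\|\Delta_rh''\|_{L^2L^2}\lesssim r^{1/4}$. It remains to interpolate with the bounds in $L^\infty L^2$.
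\end{proof}

\section{Passage to the limit}\label{sec:limit}

Fix $\eps>0$ and $T>0$. We use the phase space
\[
\mathcal P=L^2(0,T;H^{7/4}(\cO))\times\big(C([0,T];C^1(\bar I))\cap L^2(0,T;H^2(I))\big).
\]
Let $\mathcal K_M$ be the set of paths $(\Psi,\eta)$ with $\partial_t\eta=B\Psi$ and $h>0$ for which $\sup_rr^{-\gamma}\|\Delta_r\Psi\|_{L^2H^1}$, and all the terms of $\sM(T)$ other than the norm of $\cN$, are at most $M$. This set is compact in $\mathcal P$ by the Aubin--Lions--Simon theorem \cite{Simon}. By Lemmas~\ref{hidden} and \ref{timereg},
\begin{equation}\label{tight}
\lim_{M\to\infty}\ \inf_n\PP\big((\Psi_n,\eta_n)\in\mathcal K_M\big)=1.
\end{equation}

\begin{lemma}\label{limit}
Let $(\Psi_n,\eta_n)$ be approximate solutions with $n\to\infty$, driven by Wiener processes $W_n$ on a common probability space. Suppose that $(\Psi_n,\eta_n)\to(\Psi,\eta)$ in probability in $\mathcal P$. Suppose also that $W_n\to W$ in probability in $C([0,T];\mathfrak U_0)$, where $\mathfrak U\subset\mathfrak U_0$ is a Hilbert--Schmidt embedding. If $W$ is a Wiener process for a filtration to which the limit is adapted, then $(\Psi,\eta)$ solves the $\eps$-problem and satisfies \eqref{moments}, with an essential supremum.
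\end{lemma}

\begin{proof}
By \eqref{tight}, the limit lies in $\bigcup_M\mathcal K_M$ almost surely. Fix $\Phi\in\bigcup_k\cQ_k$, and consider a convergent sequence of paths in one set $\mathcal K_M$.

By \eqref{pull} and \eqref{Z}, the pulled-back gradients $\nabla\bu_n$ converge weakly in $L^2L^2$. The functions $\nabla\bphi_n$ and $(\bu_n-\bxi_n)^\perp\cdot\bphi_n$ converge strongly in $L^2L^2$, and $v_n$ converges strongly in $L^2L^4$. So each deterministic term in \eqref{weak} is a continuous map from $\mathcal K_M$ to $L^2(0,T)$. By \eqref{G}, the integrand of $\cN$ is a continuous map from $\mathcal K_M$ to $L^2(0,T;L_2)$. In view of \eqref{tight}, all these quantities converge in probability.

Convergence in probability of the Wiener processes, and of the integrands in $L^2(0,T;L_2)$, implies convergence in probability of the stochastic integrals in $L^2(0,T;\LL)$ \cite[Lemma~2.1]{DGT}. This gives \eqref{weak}, first for our $\Phi$ and then for all $\Phi\in\cQ$ by density. The bound \eqref{moments} follows from lower semicontinuity and Fatou's lemma.
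\end{proof}

\section{Return to the original probability space}

The main task of this section is to prove the following result.

\begin{theorem}[Pathwise uniqueness]\label{unique}
For any $\eps\ge0$, two solutions of the $\eps$-problem on $[0,\tau]$, with the same data and the same $W$, coincide almost surely.
\end{theorem}

\subsection{The linear problem with frozen geometry}

Fix $s=1/16$, so that
\[
\tfrac12-s<\gamma,\qquad s<\gamma/4.
\]
Let $\nu$ be the Fourier variable dual to $t$, and put $\lambda=1+i\nu$. Define
\[
|\Phi|_\lambda^2=\|\Phi\|_\cV^2+|\lambda|\,\|\Phi\|_{H^1}^2,\qquad\|\Phi\|_{X^\theta}^2=\int_\R|\lambda|^{2\theta}|\hat\Phi(\nu)|_\lambda^2\,d\nu.
\]
Thus $X^\theta=H^\theta(\R;\cV)\cap H^{\theta+1/2}(\R;H^1)$. If $|\cdot|_{\lambda,*}$ is the norm dual to $|\cdot|_\lambda$, then the squared norm of $f\in(X^s)^*$ is a constant multiple of $\int|\lambda|^{-2s}|\hat f|_{\lambda,*}^2\,d\nu$.

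Interpolation and the Sobolev embedding in time give
\begin{equation}\label{embed}
X^\theta\subset L^p(\R;H^{1+\beta}),\qquad\frac1p=\frac\beta2-\theta,\qquad\text{if }0\le\beta\le1\text{ and }0<\frac\beta2-\theta\le\frac12.
\end{equation}
Also $X^s\subset L^2\cV\cap L^\infty H^1$. So \eqref{Z} implies
\begin{equation}\label{testbounds}
\|\nabla\Phi\|_{L^4Z}+r^{-1/4}\|\Delta_r\nabla\Phi\|_{L^2Z}\lesssim\|\Phi\|_{X^s}.
\end{equation}
We recall that indicator functions of intervals are uniformly bounded multipliers on Hilbert-valued $H^\theta(\R)$ when $|\theta|<1/2$. They therefore act boundedly on $X^{-s}$.

For a pair $U=(\Psi,\eta)$ defined for $t\in\R$, put
\[
\|U\|_\cX=\|\Psi\|_{X^{-s}}+\|\eta\|_{L^2H^2\cap L^4H^2}+\|\eta\|_{L^\infty W^{1,\infty}}+\sup_{0<r<1}r^{-1/2}\|\Delta_r\eta\|_{L^4H^1}.
\]
Fix $h_*=R+\eta_*>0$ with $\|\eta_*\|_{H^2}+\|1/h_*\|_\infty\le M$, and let $m_*$, $m_{f,*}$ and $a_*$ be the forms at $h_*$. We consider, in the sense of distributions in $t$, the problem
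\begin{equation}\label{linear}
\begin{aligned}
(\partial_t+1)\eta&=B\Psi,\\
(\partial_t+1)m_*(\Psi,\Phi)+a_*(\Psi,\Phi)+\kappa(\eta,B\Phi)&=\langle f,\Phi\rangle+(g\dot W,\cI\Phi)_\LL\qquad(\Phi\in\cQ),
\end{aligned}
\end{equation}
with $\eta\in L^2(\R;Y^2)$.

\begin{lemma}\label{linlemma}
With constants depending only on $M$, the following hold.
\begin{enumerate}
\item[(a)] If $g=0$ and $f\in(X^s)^*$, there is a solution on $\R$ with $\|U\|_\cX\lesssim\|f\|_{(X^s)^*}$.
\item[(b)] Let $f=0$, and let $g$ be bounded, progressively measurable, $L_2(\mathfrak U,\LL)$-valued and supported in $[0,1]$. Let $h_*$ be $\mathcal F_0$-measurable. Then there is a solution on $\R$ with $\EE\|U\|_\cX^2\lesssim\EE\int\|g\|_{L_2}^2\,dt$.
\item[(c)] If $\|U\|_\cX<\infty$ and $U$ solves \eqref{linear} on $(-\infty,\sigma)$ with $f=g=0$, then $U=0$ on $(-\infty,\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
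\emph{Resolvent estimates.} Take the Fourier transform in $t$ and drop the hats on the unknowns. With $v=B\Psi$ and $\eta=v/\lambda$, we obtain
\begin{equation}\label{res}
\lambda m_*(\Psi,\Phi)+a_*(\Psi,\Phi)+\lambda^{-1}\kappa(v,B\Phi)=\langle\hat f,\Phi\rangle+(\hat g,\cI\Phi)_\LL.
\end{equation}
Here $\hat g=\int e^{-i\nu t}g\,dW$, and the forms are extended sesquilinearly. The real part of the left side is coercive on $\cQ$, so \eqref{res} has a unique solution.

Let $v^\flat$ be the spectral projection of $v$ onto $\{\Lambda\le|\lambda|^{1/2}/2\}$, and let $v^\sharp=v-v^\flat$. By \eqref{trace} and \eqref{lift},
\[
|\cR v^\sharp|_\lambda\lesssim\|v^\sharp\|_{Y^{1/2}}+|\lambda|^{1/2}\|v^\sharp\|_{Y^{-1/2}}\lesssim\|\Psi\|_\cV.
\]
Test \eqref{res} with $\Phi=\Psi-\cR v^\sharp$, for which $B\Phi=v^\flat$. The inertial term equals
\[
\lambda\big(m_{f,*}(\Psi,\Psi)+\|v^\flat\|^2\big)-\lambda m_{f,*}(\Psi,\cR v^\sharp),
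\]
and the elastic term has modulus at most $|\lambda|\,\|v^\flat\|^2/16$. Taking moduli and using Young's inequality, we find
\begin{equation}\label{half}
|\lambda|\,\|\Psi\|_{H^1}^2\lesssim\|\Psi\|_\cV^2+|\hat f|_{\lambda,*}^2+|\lambda|^{-1}\|\hat g\|^2.
\end{equation}

Now let $g=0$ and test with $\Phi=\Psi$. The real part gives $\|\Psi\|_\cV^2\lesssim|\hat f|_{\lambda,*}|\Psi|_\lambda$. Together with \eqref{half}, this gives $|\Psi|_\lambda\lesssim|\hat f|_{\lambda,*}$. By \eqref{trace}, $\|v\|^2\lesssim|\lambda|^{-1/2}|\Psi|_\lambda^2$. The same test also gives
\[
|\lambda|\kappa(\eta,\eta)\le|\lambda|m_*(\Psi,\Psi)+a_*(\Psi,\Psi)+|\langle\hat f,\Psi\rangle|.
\]
Altogether,
\begin{equation}\label{resolvent}
|\Psi|_\lambda+|\lambda|^{1/4}\|\eta\|_{H^2}+|\lambda|^{5/4}\|\eta\|\lesssim|\hat f|_{\lambda,*}.
\end{equation}

\emph{Proof of (a).} Normalize $\|f\|_{(X^s)^*}=1$. Plancherel's theorem and \eqref{resolvent} bound $\|\Psi\|_{X^{-s}}$.

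Let $\Psi^j,\eta^j,v^j,f^j$, for $j\ge0$, be the Littlewood--Paley pieces in time, supported where $|\lambda|\simeq2^j$. They solve \eqref{linear}, and $\Psi^j$ is a smooth $\cQ$-valued function. Testing with $\Psi^j$ gives
\[
\sup_t\big(m_*(\Psi^j,\Psi^j)+\kappa(\eta^j,\eta^j)\big)\lesssim\int_\R|f^j(t)|_{2^j,*}|\Psi^j(t)|_{2^j}\,dt\lesssim2^{2js}.
\]
Combining this with $(\partial_t+1)\eta^j=v^j$ and \eqref{resolvent}, we have
\begin{align*}
\|\eta^j\|_{L^\infty H^2}&\lesssim2^{js},&\|\eta^j\|_{L^\infty L^2}&\lesssim2^{j(s-1)},\\
\|\eta^j\|_{L^2H^2}&\lesssim2^{j(s-1/4)},&\|\eta^j\|_{L^2L^2}&\lesssim2^{j(s-5/4)}.
\end{align*}
Interpolation yields
\[
\|\eta^j\|_{L^4H^2}\lesssim2^{j(s-1/8)},\qquad\|\eta^j\|_{L^\infty W^{1,\infty}}\lesssim2^{j(s-1/4)},\qquad\|\eta^j\|_{L^4H^1}\lesssim2^{j(s-5/8)}.
\]
Since $s<1/8$, we may sum over $j$. For the last term of the norm we use $\|\Delta_r\eta^j\|_{L^4H^1}\lesssim\min(1,2^jr)\|\eta^j\|_{L^4H^1}$.

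\emph{Proof of (b).} Galerkin's method in $\cQ_n$ and It\^o's formula give a solution that vanishes for $t<0$ and satisfies
\[
\EE\Big(\sup_t\big(\|\Psi\|_\cH^2+\|\eta\|_{H^2}^2\big)+\int_\R\big(\|\Psi\|_\cV^2+\|\eta\|_{H^2}^2\big)\,dt\Big)\lesssim\EE\int\|g\|_{L_2}^2\,dt.
\]
This bounds $\eta$ in $H^2$, and $\partial_t\eta$ in $L^2$, in both $L^2_t$ and $L^\infty_t$. By interpolation it controls all the norms of $\eta$ in $\|U\|_\cX$.

For $\Psi$, multiply \eqref{half} by $|\lambda|^{-2s}$ and integrate in $\nu$. The result follows because $\EE\|\hat g(\nu)\|^2=\EE\int\|g\|_{L_2}^2\,dt$ and $\int|\lambda|^{-1-2s}\,d\nu<\infty$.

\emph{Proof of (c).} Convolve in time with a smooth kernel supported in $(0,1/n)$. The result solves the same equations on $(-\infty,\sigma)$. Its first component is $\cQ$-valued, because $B\Psi=(\partial_t+1)\eta$, so we may use it as a test function. The energy $m_*(\Psi,\Psi)+\kappa(\eta,\eta)$ of the regularized solution is then nonincreasing and integrable on $(-\infty,\sigma)$. Hence it is zero. Let $n\to\infty$.
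\end{proof}

\subsection{Proof of pathwise uniqueness}

Let $(\Psi_i,\eta_i)$, $i=1,2$, be two solutions on $[0,\tau]$.

\medskip\noindent{\bf Step 1: Localization.} Define the stopping time
\[
t_0=\tau\wedge\inf\Big\{t\le\tau:\int_0^t\|\Psi_1-\Psi_2\|_\cV^2\,dt'>0\Big\},
\]
and suppose that $\PP(t_0<\tau)>0$. By Lemma~\ref{hidden}, for some $M$ the event
\[
\{t_0<\tau,\ \sM_1(t_0+)+\sM_2(t_0+)<M\}\in\mathcal F_{t_0}
\]
has positive probability. We condition on this event and take $t_0$ as the origin of time. The shifted $W$ is again a Wiener process. At the new time $0$ we have $\Pi_1=\Pi_2$ and $h_1=h_2=:h_*$.

Let $\rho\in(0,1)$ be a small constant, to be chosen later. Let $\sigma$ be the minimum of $\tau$ and the infimum of the times $t$ at which
\[
\sM_1(t)+\sM_2(t)>M\qquad\text{or}\qquad\int_0^t\big(1+\|\Psi_1\|_\cV^2+\|\Psi_2\|_\cV^2\big)\,dt'>\rho.
\]
Then $\sigma$ is a stopping time with $0<\sigma\le\rho$, and $\sM_i(\sigma)\le M$ by left continuity.

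From now on $\Psi_i$ and $v_i$ are set to zero outside $(0,\sigma)$, while $h_i$ and $\eta_i$ are continued as constants in time. Implicit constants depend on $M$, but not on $\rho$ or on the path. The letter $e$ denotes a positive absolute constant that may change from line to line. By interpolation,
\begin{equation}\label{small}
\|[\Psi_i]\|_{L^4_t}\lesssim\rho^{1/4},\qquad\|\Psi_i\|_{L^{2/\beta}H^{1+\beta}}\lesssim\rho^{\beta/2}\quad(0<\beta\le1).
\end{equation}

\medskip\noindent{\bf Step 2: The equation for the difference.} Put
\[
\delta\Psi=e^{-t}(\Psi_1-\Psi_2),\qquad\delta\eta=e^{-t}(\eta_1-\eta_2).
\]
Both vanish for $t<0$. By Lemma~\ref{timereg}, \eqref{holder} and the inequality $\gamma>\frac12-s$, we have $\|(\delta\Psi,\delta\eta)\|_\cX<\infty$.

On $(-\infty,\sigma)$ this pair solves \eqref{linear} with
\begin{gather*}
g=1_{(0,\sigma)}e^{-t}\big(\mathsf T_{h_1}^*G(\eta_1,\cJ_{h_1}\Psi_1)-\mathsf T_{h_2}^*G(\eta_2,\cJ_{h_2}\Psi_2)\big),\\
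\langle f,\Phi\rangle=-(\partial_t+1)(f_1+f_2,\nabla\Phi)-\langle f_3+f_4+f_5,\Phi\rangle,
\end{gather*}
where
\begin{align*}
f_1&=(\mathbb A(h_1)-\mathbb A(h_*))\nabla\delta\Psi,\\
f_2&=e^{-t}(\mathbb A(h_1)-\mathbb A(h_2))\nabla\Psi_2,\\
f_3&=a(h_1;\delta\Psi,\cdot)-a(h_*;\delta\Psi,\cdot),\\
f_4&=e^{-t}\big((a+c)(h_1;\Psi_2,\cdot)-(a+c)(h_2;\Psi_2,\cdot)+1_{(0,\sigma)}(j_\eps'(h_1)-j_\eps'(h_2),B\,\cdot)\big),\\
f_5&=e^{-t}\big(c(h_1;\Psi_1,\cdot)-c(h_1;\Psi_2,\cdot)\big).
\end{align*}

\medskip\noindent{\bf Step 3: The perturbation is small.} We claim that, for \emph{every} pair $U=(\Psi,\eta)$ that agrees with $(\delta\Psi,\delta\eta)$ on $(-\infty,\sigma)$,
\begin{equation}\label{claim}
\|f\|_{(X^s)^*}+\|g\|_{L^2(\R;L_2)}\lesssim\rho^e\|U\|_\cX.
\end{equation}
By homogeneity of the estimates below, we write them as if $\|U\|_\cX=1$, and we take $\|\Phi\|_{X^s}=1$.

Since $\delta\Psi=1_{(0,\sigma)}\Psi$, we have $\|\delta\Psi\|_{X^{-s}}\lesssim1$. By \eqref{embed}, $\delta\Psi$ is bounded in $L^{16/7}H^{7/4}$. So
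\begin{equation}\label{sub}
\|\nabla\delta\Psi\|_{L^2Z}+\|\delta\Psi\|_{L^2\cH}\lesssim\|\delta\Psi\|_{L^2H^{7/4}}\lesssim\rho^{1/16}.
\end{equation}
Together with $\|\delta\eta\|_{L^2(0,\sigma;H^2)}\le\rho^{1/4}$ and \eqref{G}, this proves the bound on $g$.

For $f$ we use the equivalence
\begin{equation}\label{gagliardo}
\|w\|_{H^\theta_t}^2\simeq\|w\|_{L^2_t}^2+\int_0^1r^{-1-2\theta}\|\Delta_rw\|_{L^2_t}^2\,dr\qquad(0<\theta<1).
\end{equation}

\smallskip\emph{The terms $f_1$ and $f_2$.} It suffices to bound them in $H^{1/2-s}(\R;L^2)$. Their $L^2L^2$ norms are $O(\rho^e)$. By \eqref{holder},
\[
\|\Delta_rf_1\|_{L^2L^2}\lesssim\rho^{1/4}\|\Delta_r\nabla\delta\Psi\|_{L^2L^2}+r^{1/2}\|\nabla\delta\Psi\|_{L^2Z},
\]
which is enough by \eqref{sub} and \eqref{gagliardo}.

By the mean value theorem, $f_2=\eta N_0+\eta'N_1$, where each $N_j$ is $\nabla\Psi_2$ multiplied by a smooth function of $(z,h_1,h_1',h_2,h_2')$. Lemma~\ref{timereg}, \eqref{holder} and \eqref{small} give
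\[
\|\Delta_rN_j\|_{L^2L^2}\lesssim\min(r^\gamma,\rho^{1/2}),\qquad\|N_j\|_{L^4Z}\lesssim\rho^{1/4}.
\]
Therefore
\begin{align*}
\|\Delta_rf_2\|_{L^2L^2}&\lesssim\sum_j\big(\|\eta\|_{L^\infty W^{1,\infty}}\|\Delta_rN_j\|_{L^2L^2}+\|\Delta_r\eta\|_{L^4H^1}\|N_j\|_{L^4Z}\big)\\
&\lesssim\min(r^\gamma,\rho^{1/2})+r^{1/2}\rho^{1/4}.
\end{align*}
This is enough because $\gamma>\frac12-s$.

\smallskip\emph{The term $f_3$.} By \eqref{pull}, the pairing with $\Phi$ is a finite sum of space-time integrals of three types.

(i) The first type is $\iint\mathsf b\,\nabla^2\delta\Psi\cdot\nabla^2\Phi$, where $\mathsf b$ is the difference of the values of a smooth function at $(z,h_1,h_1')$ and at $(z,h_*,h_*')$. By \eqref{holder}, $\|\mathsf b\|_\infty\lesssim\rho^{1/4}$ and $\|\Delta_r\mathsf b\|_\infty\lesssim\min(r,\rho)^{1/4}$. So $\|\mathsf b\nabla^2\Phi\|_{H^sL^2}\lesssim\rho^{1/8}$, and we pair this with $\nabla^2\delta\Psi\in H^{-s}L^2$.

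(ii) The second type is $\iint\mathsf r\,\nabla^2\delta\Psi\cdot\nabla\Phi$. Here $\mathsf r$ is the product of $1_{(0,\sigma)}$, a smooth function of $(z,h,h')$, and either $1$ or $h''$, with $h=h_1$ or $h=h_*$. By Lemma~\ref{timereg} and \eqref{holder},
\begin{equation}\label{rclass}
\|\mathsf r\|_{L^\infty_tL^2_xL^\infty_z}\lesssim1,\qquad\|\Delta_r\mathsf r\|_{L^4_tL^2_xL^\infty_z}\lesssim r^{\gamma/4}.
\end{equation}
With \eqref{testbounds} this gives $\|\mathsf r\nabla\Phi\|_{L^2L^2}\lesssim\rho^{1/4}$ and $\|\Delta_r(\mathsf r\nabla\Phi)\|_{L^2L^2}\lesssim r^{\gamma/4}$. Since $s<\gamma/4$, it follows that $\|\mathsf r\nabla\Phi\|_{H^sL^2}\lesssim\rho^e$. We pair as in (i).

(iii) The remaining integrals contain only $\nabla\delta\Psi$. They are at most $C\int\|\nabla\delta\Psi\|_Z\|\Phi\|_\cV\,dt$, which is $O(\rho^e)$ by \eqref{sub}.

\smallskip\emph{The term $f_4$.} By \eqref{pull} and \eqref{Z}, at each time in $(0,\sigma)$,
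\begin{align*}
|\langle f_4,\Phi\rangle|\lesssim{}&\|\eta\|_{W^{1,\infty}}\big((1+\|\Psi_2\|_\cV)\|\Phi\|_\cV+\|\Psi_2\|_\cV[\Psi_2]\,\|\nabla\Phi\|_Z\big)\\
&+\|\eta\|_{H^2}\big([\Psi_2]\,\|\Phi\|_\cV+\|\Psi_2\|_\cV\|\nabla\Phi\|_Z+[\Psi_2]^2\|\nabla\Phi\|_Z\big).
\end{align*}
We have $\eta\in L^\infty W^{1,\infty}\cap L^4H^2$. So H\"older's inequality, \eqref{testbounds} and \eqref{small} bound the time integral by $C\rho^{1/4}$.

\smallskip\emph{The term $f_5$.} We use the form \eqref{cdiv}, with the geometry $h_1$ throughout. Its last integral gives two terms: one with $\delta\Psi$ in the factor $\curl\bu$, and one with $\delta\Psi$ in the factor $\bxi$.

In the first of these, $\bxi=zv_2\be_2$. This term is a sum of integrals of types (ii) and (iii), with $v_2$ as an additional factor. In type (ii), $v_2$ takes the place of $h''$, and \eqref{rclass} still holds by Lemma~\ref{timereg}. In type (iii), we use $\|h_1''v_2\|_{L^1(I)}\lesssim1$.

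Each of the other contributions to $f_5$ is bounded by
\[
C\sum_{i=1,2}\int\|\delta\Psi\|_{H^{1+\beta_1}}\|\Psi_i\|_{H^{1+\beta_2}}\|\Phi\|_{H^{1+\beta_3}}\,dt,
\]
with the following exponents.
\begin{center}
\begin{tabular}{lll}
contribution & H\"older's inequality in space & $(\beta_1,\beta_2,\beta_3)$\\\hline
$\bu\otimes\bu:\nabla\bphi$ & $L^4\times L^4\times L^2$ & $(1/2,\,1/2,\,1)$\\
inlet and outlet & $L^3\times L^3\times L^3$ on the boundary & $(2/3,\,2/3,\,2/3)$\\
$\delta\Psi$ in $\bxi$ & $L^4(I)\times L^2\times L^4_xL^2_z$ & $(3/4,\,1,\,1/4)$
\end{tabular}
\end{center}
In each case $\beta_1+\beta_2+\beta_3=2$, $\beta_1\le1-2s$ and $\beta_3>2s$. By \eqref{embed} and \eqref{small}, the three factors lie in spaces $L^p_t$ whose reciprocal exponents are $\beta_1/2+s$, $\beta_2/2$ and $\beta_3/2-s$. These add up to one, and the middle factor is $O(\rho^e)$. This completes the proof of \eqref{claim}.

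\medskip\noindent{\bf Step 4: Conclusion.} Taking $U=(\delta\Psi,\delta\eta)$ in \eqref{claim} shows that $f\in(X^s)^*$. The process $g$ is bounded and supported in $[0,1]$. Let $U_f$ and $U_g$ be the solutions given by parts (a) and (b) of Lemma~\ref{linlemma}.

By part (c), $U=U_f+U_g$ agrees with $(\delta\Psi,\delta\eta)$ on $(-\infty,\sigma)$. Thus \eqref{claim} applies to this $U$, and
\[
\|U\|_\cX\le C\rho^e\|U\|_\cX+\|U_g\|_\cX.
\]
For small $\rho$ we get $\|U\|_\cX\le2\|U_g\|_\cX$ on almost every path. Using \eqref{claim} again, and then part (b),
\[
\EE\int\|g\|_{L_2}^2\,dt\le C\rho^{2e}\,\EE\|U_g\|_\cX^2\le C\rho^{2e}\,\EE\int\|g\|_{L_2}^2\,dt<\infty.
\]
If $\rho$ is small enough, this forces $g=0$. Then $U_g=0$ and $U=0$, so $\Psi_1=\Psi_2$ on $(0,\sigma)$. This contradicts the definition of $t_0$ and proves Theorem~\ref{unique}. \qed

\subsection{Existence of a solution up to contact}

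The Gy\"ongy--Krylov lemma \cite[Lemma~1.1]{GK} states that random elements of a Polish space converge in probability if and only if every pair of subsequences has a further subsequence along which the joint laws converge weakly to a measure carried by the diagonal. We apply it as in \cite{KC}.

Fix $\eps>0$ and $T>0$, and take two subsequences of approximate solutions. By \eqref{tight}, their joint laws with $W$ are tight. Along a further subsequence, Skorohod's theorem gives copies that converge almost surely on another probability space. These copies solve the same finite-dimensional equations.

Independence of the Wiener increments from the joint past is preserved in the limit. So the limiting noise is a Wiener process for the augmented filtration generated by all the limits. By Lemma~\ref{limit}, the two limiting pairs solve the $\eps$-problem with this noise, and by Theorem~\ref{unique} they are equal.

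Hence $(\Psi_n,\eta_n)$ converges in probability on the original space. The limit is adapted, and Lemma~\ref{limit} shows that it is a solution. As $T$ is arbitrary and solutions are unique, we obtain a global solution $(\Psi^\eps,\eta^\eps)$ of the $\eps$-problem.

Let $\tau_\eps=\inf\{t:\min_xh^\eps(t)\le\eps\}$. On $[0,\tau_\eps\wedge T]$, the pair $(\Psi^\eps,\eta^\eps)$ solves the original problem. By Theorem~\ref{unique} with $\eps=0$, these solutions are consistent, and $\tau_\eps$ increases to a limit $\tau^*$ as $\eps\downarrow0$. We have thus constructed a solution $(\Psi,\eta)$ on $[0,\tau^*)$. Since the constant in \eqref{moments} does not depend on $\eps$,
\begin{equation}\label{upto}
\EE\Big(\esssup_{t<\tau^*\wedge T}E+\int_0^{\tau^*\wedge T}D\,dt\Big)^k\le C_{k,T}.
\end{equation}

\section{Absence of contact}\label{sec:contact}

\begin{theorem}\label{nocontact}
Almost surely, $\tau^*=\infty$.
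\end{theorem}

\begin{proof}
Fix $T$ and $M$, and let $\Omega_M$ be the event on which the quantity in parentheses in \eqref{upto} is at most $M$. These events exhaust $\Omega$ up to a null set. By Lemma~\ref{geometry}, it suffices to prove that
\[
S(t)=\int_I\frac{dx}{h(t,x)}
\]
is bounded on $[0,\tau^*\wedge T)$, almost surely on $\Omega_M$. Indeed, $\min h(\tau_\eps)=\eps$ whenever $\tau_\eps$ is finite.

All estimates below are made on $\Omega_M$. Their constants depend on $M$ but \emph{not} on $\min h$. We extend $h$ by $R$, and $v$ by $0$, to the real line. Then
\begin{equation}\label{basic}
h\lesssim1,\qquad\|h''\|\lesssim1,\qquad|h'|\lesssim h^{1/3},\qquad1\lesssim(\min h)^{-1/3}\lesssim S.
\end{equation}
Since $u_1(x,h)=0$ and $u_2(x,0)=0$, integration along vertical segments gives
\begin{equation}\label{column}
\int_I\frac{q^2}{h^3}+\int_I\frac{v^2}h+\int_{\cO_h}\frac{|\bu|^2+|\bxi|^2}{h^2}\lesssim D.
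\end{equation}

\medskip\noindent{\bf Step 1: The regularized slope.} Following \cite{Liu}, put $\ell=\ell_0h^{2/3}$. By \eqref{basic}, we can choose the constant $\ell_0=\ell_0(M)$ so that $|\ell'|\le1/2$ on $\Omega_M$. Let $w\in H^3(\R)$ be the solution of
\[
w-\ell^2w''=h',
\]
which is obtained from the Lax--Milgram lemma after division by $\ell^2$. Set
\[
d=w-h'=\ell^2w'',\qquad\Theta=\|w''\|^2+\|\ell w'''\|^2.
\]

Testing with $-w''$ gives $\|w'\|+\|\ell w''\|\lesssim\|h''\|$. Hence $\|w\|_{H^1}+\|d'\|+\|d/\ell\|\lesssim1$. It follows that the derivatives of $d^2/\ell$ and of $\ell w'^2$ are bounded in $L^1$, and so
\begin{equation}\label{point}
|d|+|w|\lesssim h^{1/3},\qquad|w'|\lesssim h^{-1/3}.
\end{equation}
Since $h''=w'-2\ell\ell'w''-\ell^2w'''$, we have
\begin{equation}\label{good}
\int_\R h''w'''=-\Theta-2\int_\R\ell'w''\,\ell w'''\le-\tfrac12\Theta.
\end{equation}

We also need the weighted bounds
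\begin{equation}\label{weighted}
\int_I\frac{w^2}h\lesssim1,\qquad\int_I\frac{d^2}{h^3}+\int_\R\frac{w'^2}h+\int_\R\frac{w^4+h'^4}{h^3}\lesssim(1+\Theta)S.
\end{equation}
For the first, the identity $\int h'^4/h^2=3\int h'^2h''/h$ gives the classical bound $\int h'^4/h^2\le9\|h''\|^2$. Moreover $\int d^2/h\lesssim\|d/\ell\|^2$.

For the second, $d^2/h^3\lesssim h^{-1/3}w''^2$, and $\int w'^2/h\lesssim\|w'\|_\infty^2S+1\lesssim(1+\Theta^{1/2})S$. By \eqref{point}, $d^4/h^3\lesssim w''^2$. Finally, an integration by parts gives
\[
\int\frac{w^4}{h^3}=\int\frac{w^3d}{h^3}+\frac32\int\frac{w^2w'}{h^2},
\]
so that $\int w^4/h^3\lesssim\int d^4/h^3+\int w'^2/h$. As $h'=w-d$, this proves \eqref{weighted}.

\medskip\noindent{\bf Step 2: Its time derivative.} Subtracting the equations for $w$ at two times $t_1$ and $t_2$ gives
\[
(\ell(t_1)^{-2}-\partial_x^2)(w(t_1)-w(t_2))=\ell(t_1)^{-2}(h'(t_1)-h'(t_2))-(\ell(t_1)^{-2}-\ell(t_2)^{-2})\,d(t_2).
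\]
On $[0,\tau_\eps\wedge T]$, the $H^{-1}$ norm of the right side is at most a path-dependent constant times $\|h(t_1)-h(t_2)\|$. So on this interval $w$ is Lipschitz in $H^1$, and it is also bounded in $H^3$. Its derivative satisfies, in $H^{-1}$,
\[
w_t-\ell^2w_t''=v'+\frac43\,\frac vh\,d.
\]
Test with $w_t$, and use $|\ell'|\le1/2$, \eqref{point}, \eqref{basic} and \eqref{column}. This gives
\begin{equation}\label{wt}
\|w_t\|^2+\|\ell w_t'\|^2\lesssim\|v/\ell\|^2\lesssim SD.
\end{equation}

\medskip\noindent{\bf Step 3: The test function.} Since $|h'|\lesssim1$, there is a deterministic $\zeta\in C_c^\infty(I;[0,1])$, depending on $M$, such that on $\Omega_M$ we have $h\ge R/2$ on the support of $1-\zeta$. Let
\[
k=\zeta w,\qquad\chi(z)=\tfrac12(3z-z^3),\qquad\Phi(t,x,z)=k(t,x)\chi(z).
\]
This process is defined on the whole probability space and is adapted. It takes values in $\cQ$, with $B\Phi=-k'$. By Step 2, it is admissible in \eqref{product} up to each time $\tau_\eps\wedge T$.

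The pressure terms vanish, since $k(0)=k(L)=0$. The bounds \eqref{point}, \eqref{weighted} and \eqref{wt} hold with $k$ in place of $w$, because $h\ge R/2$ on the support of $\zeta'$. With $z=y/h$, the stream function $\phi=k\chi(y/h)$ satisfies
\begin{gather*}
|\bphi|\lesssim|k'|+\frac{|k|}h,\qquad\phi_{yy}=-\frac{3ky}{h^3},\qquad|\phi_{xy}|\lesssim\frac{|k'|}h+\frac{|kh'|}{h^2},\\
|\phi_{xx}|\lesssim|k''|+\frac{|k'h'|+|kh''|}h+\frac{|k|h'^2}{h^2}.
\end{gather*}
Therefore, by \eqref{basic}, \eqref{point} and \eqref{weighted},
\begin{equation}\label{phibounds}
\|\cJ_h\Phi\|_\LL+\|h\bphi\|_\infty+\|hk'\|_\infty\lesssim1,\qquad\int_{\cO_h}(\phi_{xy}^2+\phi_{xx}^2)\lesssim(1+\Theta)S.
\end{equation}
For instance, $\int_Ik^2h''^2/h\lesssim(\min h)^{-1/3}\|h''\|^2\lesssim S$.

\medskip\noindent{\bf Step 4: The terms in \eqref{product}.}

\emph{Viscosity.} We have $a(h;\Psi,\Phi)=\mu\int_{\cO_h}(\psi_{yy}\phi_{yy}+2\psi_{xy}\phi_{xy}+\psi_{xx}\phi_{xx})$. Since $\psi_y(x,h)=0$,
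\[
\int_0^h\psi_{yy}\phi_{yy}\,dy=\frac{3qk}{h^3}.
\]
Since $q'=-v$ and $h=R$ at both ends,
\[
\int_I\frac{qh'}{h^3}=\frac12\frac{dS}{dt}+\frac1{2R^2}\int_Iv.
\]
Now $k-h'=\zeta d-(1-\zeta)h'$. So \eqref{column}, \eqref{weighted} and \eqref{phibounds} give
\[
\Big|a(h;\Psi,\Phi)-\frac{3\mu}2\frac{dS}{dt}\Big|\lesssim1+\big(D(1+\Theta)S\big)^{1/2}.
\]

\emph{Elasticity.} We have $-\kappa(\eta,B\Phi)=\alpha\int h''k'''-\int h''k'$, where
\[
k'''=w'''-(1-\zeta)w'''+3\zeta'w''+3\zeta''w'+\zeta'''w.
\]
On the support of $1-\zeta$ we have $\ell\gtrsim1$. So \eqref{good} gives
\[
-\kappa(\eta,B\Phi)\le-\frac\alpha2\Theta+C(1+\Theta^{1/2}).
\]

\emph{Convection.} By \eqref{column} and \eqref{phibounds},
\[
|c(h;\Psi,\Phi)|\lesssim\|\nabla\bu\|\,\Big\|\frac{\bu-\bxi}h\Big\|\,\|h\bphi\|_\infty+\|hk'\|_\infty\int_I\frac{v^2}h\lesssim D.
\]

\emph{Inertia.} The velocity $\widetilde{\bphi}$ associated with $\partial_t\Phi=k_t\chi$ satisfies
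\[
\|h\widetilde{\bphi}\|_{L^2(\cO_h)}^2\lesssim\int_I(hk_t^2+h^3k_t'^2)\lesssim SD.
\]
Hence, by \eqref{column} and \eqref{wt},
\[
|m(h;\Psi,\partial_t\Phi)|\le\|\bu/h\|\,\|h\widetilde{\bphi}\|+\|v/\ell\|\,\|\ell k_t'\|\lesssim SD.
\]

\emph{Noise.} The process $\mathcal M(t)=\int_0^t(G\,dW,\cJ_h\Phi)_\LL$ is a continuous local martingale on $[0,\tau^*\wedge T)$. By \eqref{G} and \eqref{phibounds}, its quadratic variation is bounded on $\Omega_M$. So $\mathcal M^*=\sup_{t<\tau^*\wedge T}|\mathcal M(t)|$ is finite almost surely on $\Omega_M$.

\medskip\noindent{\bf Step 5: Conclusion.} By \eqref{phibounds}, $|\langle\Pi,\Phi\rangle|\lesssim1$. Insert the estimates of Step 4 into \eqref{product}, and use Young's inequality to absorb the terms containing $\Theta$. For $t<\tau^*\wedge T$ we obtain
\[
S(t)\le S(0)+C(1+\mathcal M^*)+C\int_0^t(1+D)S\,dt'.
\]
Since $\int D\,dt\le M$, Gr\"onwall's inequality shows that $S$ is bounded.
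\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{nocontact}, the solution constructed on $[0,\tau^*)$ is global, which is statement 1. Statement 2 is Theorem~\ref{unique} with $\eps=0$. Statement 3 is \eqref{upto}.
\end{proof}

\section{Conclusions}

The nonlinearly coupled benchmark problem has, for all finite-energy data, a unique global weak solution in the probabilistically strong sense. Its wall stays away from the bottom almost surely on every finite time interval. Three features of the problem make this possible.
\begin{enumerate}
\item The stream function places all solutions in one deterministic function space.
\item The linearized problem is stable in a norm slightly weaker than the energy norm, and this norm tolerates the temporal roughness of the noise.
\item The distance estimate depends only on the energy and the dissipation, and the noise enters it through a martingale of finite quadratic variation.
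\end{enumerate}
Both the uniqueness proof and the distance estimate use the bending stiffness. The corresponding questions for a moving membrane, $\alpha=0$, are not settled here.

\end{document}
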